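\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\bla{\boldsymbol\lambda}
\newcommand\bsi{\boldsymbol\sigma}
\newcommand\bka{\boldsymbol\kappa}
\newcommand\btau{\boldsymbol\tau}
\newcommand\bi{\mathbf i}
\newcommand\bj{\mathbf j}
\newcommand\one{\mathbf 1}
\newcommand\tf{\tilde f}
\newcommand\te{\tilde e}
\newcommand\calc{\mathcal C}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\res{res}
\DeclareMathOperator\cont{cont}
\DeclareMathOperator\df{def}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
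\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\sgn{sgn}

\title{Reduction to level one for cyclotomic Hecke algebras\\and centraliser algebras of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose $k$ is a field of characteristic $p>0$. We prove that every decomposition number of a degenerate cyclotomic Hecke algebra over $k$, of any level and with integral parameters, is a decomposition number of a symmetric group over $k$. The partitions involved are given explicitly. Ariki--Koike algebras reduce in the same way to Iwahori--Hecke algebras of type $A$, and every block of higher level is Morita equivalent to a quotient of an idempotent truncation of a block of level one. It follows that the decomposition number problems for the centraliser algebras $kS_m^{S_l}$, for the degenerate affine Hecke algebras and for the symmetric groups are equivalent.
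\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $l\le m$. The elements of $kS_m$ which commute with $S_l$ form the \emph{centraliser algebra}
\[
\calc_{l,m}=kS_m^{S_l}.
\]
Its Specht modules are labelled by skew-partitions. Ellers and Murray \cite{EM} studied these modules through the degenerate affine Hecke algebra, and proposed a description of the blocks of $\calc_{l,m}$. Fayers and Putignano \cite{FP} confirmed that description for skew-partitions without repeated residues, by analysing the relevant decomposition matrices. Behind this work lies the general problem, recorded in \cite[\S2.7]{FP}, of finding the composition factors of the Specht modules for $\calc_{l,m}$.

For $l=0$ this is the decomposition number problem for the symmetric group. For general $l$ it appears to be much larger, because it involves every simple module for the degenerate affine Hecke algebra with eigenvalues in $\mathbb F_p$. These modules are distributed among the cyclotomic quotients of all levels, and the symmetric groups account only for level one.

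In this paper we show that the larger problem is contained in the smaller one. Take the cyclotomic quotient of degree $n$ with parameters $s_1,\dots,s_\ell\in\{0,\dots,p-1\}$, and a multiple $h$ of $p$ with $h>n$. For a multipartition $\bla=(\la^{(1)},\dots,\la^{(\ell)})$ of $n$, let $\Psi(\bla)$ be the partition whose parts are the integers
\[
(p-1)hj-s_j-\la^{(j)}_r\qquad(1\le j\le\ell,\ 1\le r\le h).
\]
Our main result (Theorem~\ref{main}) attaches to each simple module $D$ of the cyclotomic algebra a simple module $D^\sharp$ of a symmetric group, in such a way that
\[
[S^{\bla}:D]=[S^{\Psi(\bla)}:D^\sharp].
\]
Thus the whole decomposition matrix of each block is a submatrix of the decomposition matrix of a symmetric group, over the same field. There is no restriction on $p$, on the level or on the block. The label of $D^\sharp$ is found by removing good nodes (Proposition~\ref{labels}).

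The theorem holds equally for Ariki--Koike algebras at a root of unity, with the Iwahori--Hecke algebra of type $A$ in place of $kS_m$. It also holds for graded decomposition numbers, up to an explicit power of $v$. Over $\mathbb C$, by \cite{Ar,BK2}, it therefore says that the canonical bases of all integrable highest weight modules for $U_v(\widehat{\mathfrak{sl}}_e)$ can be read off from that of the basic representation. In Theorem~\ref{morita} we prove a statement about the algebras themselves: every block of higher level is Morita equivalent to a quotient of an idempotent truncation of a block of level one. In Section~\ref{cons} we deduce that the decomposition numbers of affine Hecke algebras of type $A$ occur in level one, and we express those of $\calc_{l,m}$ as explicit alternating sums of decomposition numbers of a symmetric group. These results are reductions: the problem for the symmetric groups themselves remains open. They do not depend on the proposed description of the blocks of $\calc_{l,m}$.

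The model for such a statement is Erdmann's theorem \cite{Er} that the decomposition numbers of general linear groups are decomposition numbers of symmetric groups. For higher levels, the known comparisons concern special subquotients \cite{BS}, or change the quantum characteristic by adding runners (see \cite{Qin} and the references there). The closest work is that of Muth, Nicewicz, Speyer and Sutton \cite{MNSS}. They truncate level one RoCK blocks at the core, a method also used by Evseev \cite{Ev}, and thereby obtain all the imaginary semicuspidal simple modules, together with the decomposition numbers of certain skew Specht modules.

Truncation at a core reaches only a special class of simple modules, and our main step is to move an arbitrary simple module into that class. We choose a large staircase multipartition $\bka$ whose Specht module is simple and projective. Restricting this module trades each multipartition $\bla$ for its complement $\bka\setminus\bla$, and preserves decomposition numbers. After a half turn, the components of the complement fit along the edge of a single staircase partition, and there we can truncate. Two earlier ideas guided this argument. Proposition~\ref{full} is a module-theoretic form, valid in every characteristic, of Kashiwara's result \cite{Ka} that global basis elements carry an extremal vector to global basis elements or zero. The passage to complements was suggested by the localisation and duality of Kashiwara, Kim, Oh and Park \cite{KKOP}. Neither result is used in the proofs.

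\section{Background and notation}

We fix an integer $e\ge2$ and an algebraically closed field $k$. We assume either that $k$ has characteristic $e$ (the \emph{degenerate case}), or that $k$ contains a primitive $e$th root of unity $q$. Put $I=\mathbb Z/e\mathbb Z$. We write $\al_i$ and $\La_i$ ($i\in I$) for the simple roots and fundamental weights of $\widehat{\mathfrak{sl}}_e$, $W$ for its Weyl group, and $(\ ,\ )$ for the invariant form with $(\La_i,\al_j)=\delta_{ij}$. Fix $s_1,\dots,s_\ell\in\{0,\dots,e-1\}$, and set
\[
\La=\La_{s_1}+\dots+\La_{s_\ell},\qquad \df(\al)=(\La,\al)-\tfrac12(\al,\al)\quad\text{for }\al\in\textstyle\bigoplus_i\mathbb Z_{\ge0}\al_i.
\]
Everything in this section applies in particular to \emph{level one}, by which we mean $\ell=1$ and $s_1=0$.

\subsection{Multipartitions and skew characters}

A multipartition $\bla=(\la^{(1)},\dots,\la^{(\ell)})$ is identified with its set of nodes $(r,c,j)$, where $1\le c\le\la^{(j)}_r$. The node $A=(r,c,j)$ has residue $\res A=s_j+c-r\in I$, and $\bla$ has \emph{content} $\cont\bla=\sum_{A\in\bla}\al_{\res A}$. One node is \emph{below} another if it lies in a later component, or in a later row of the same component.

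For a removable $i$-node $A$ of $\bsi$, let $d_A(\bsi)$ be the number of addable $i$-nodes of $\bsi$ below $A$ minus the number of removable $i$-nodes below $A$. Define $d^A(\bsi)$ similarly, using the nodes above $A$. The total number of addable $i$-nodes minus the total number of removable $i$-nodes is $(\La-\cont\bsi,\al_i)$, and so
\begin{equation}\label{defect}
d_A(\bsi)+d^A(\bsi)=\df(\cont\bsi)-\df(\cont(\bsi\setminus A)).
\end{equation}

A standard tableau of shape $\bsi\setminus\bla$ is a chain $\bla=\bsi_0\subset\bsi_1\subset\dots\subset\bsi_d=\bsi$ in which each $\bsi_t\setminus\bsi_{t-1}$ is a single node $A_t$. It has \emph{degree} $\sum_td_{A_t}(\bsi_t)$ and \emph{word} $(\res A_1,\dots,\res A_d)$. We let $\chi(\bsi\setminus\bla)$ be the formal sum of $v^{\text{degree}}\cdot\text{word}$ over all such tableaux. It is zero if $\bla\not\subseteq\bsi$.

The \emph{Fock space} is the $\mathbb Q(v)$-space with the multipartitions as a basis. It is an integrable $U_v(\widehat{\mathfrak{sl}}_e)$-module (see \cite[\S3]{BK2}), in which $\bsi$ has weight $\La-\cont\bsi$ and
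\[
\mathsf e_i\bsi=\sum_Av^{d_A(\bsi)}\,(\bsi\setminus A),\qquad
\mathsf f_i\bsi=\sum_Bv^{-d^B(\bsi\cup B)}\,(\bsi\cup B).
\]
Here $A$ and $B$ run over the removable and the addable $i$-nodes respectively.

\subsection{Cyclotomic Hecke algebras and Specht modules}

Let $R_\al$ be the Khovanov--Lauda--Rouquier (KLR) algebra of the cyclic quiver with vertex set $I$, presented as in \cite{BK1,BK2}. If $\al$ has height $n$, its generators are $y_1,\dots,y_n$, $\psi_1,\dots,\psi_{n-1}$ and idempotents $1_\bi$ for the words $\bi\in I^n$ of content $\al$. We write $1_{\al,\nu}\in R_{\al+\nu}$ for the sum of the $1_{\bi\bj}$ with $\bi$ of content $\al$ and $\bj$ of content $\nu$. Multiplication by $1_{\al,\nu}$ restricts modules to $R_\al\otimes R_\nu$.

Modules are finite-dimensional and graded, and $v^cV$ denotes $V$ shifted up by $c$. The space $\Hom$ contains maps of all degrees. The \emph{character} of $V$ is $\ch V=\sum_\bi\dim_v(1_\bi V)\,\bi$. Each simple module has a unique self-dual shift, characterised by the invariance of its character under $v\mapsto v^{-1}$, and we always choose this shift. The characters of the simple modules are linearly independent, and remain so at $v=1$ \cite{KL1,Kl}.

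For $\bi=(i_1,\dots,i_n)$, put $\bi^\circ=(-i_n,\dots,-i_1)$, and let $\al^\circ$ be its content. Inspection of the defining relations shows that
\[
1_\bi\mapsto1_{\bi^\circ},\qquad y_r\mapsto-y_{n+1-r},\qquad\psi_r\mapsto\psi_{n-r}
\]
is an isomorphism of graded algebras $R_\al\to R_{\al^\circ}$. It turns an $R_\al$-module $V$ into an $R_{\al^\circ}$-module $V^\circ$, with $\ch V^\circ=(\ch V)^\circ$.

In the degenerate case, let $H^\La_n$ be the quotient of the degenerate affine Hecke algebra by $\prod_j(z_1-s_j)$. Otherwise let $H_n^\La$ be the Ariki--Koike algebra with parameters $q;q^{s_1},\dots,q^{s_\ell}$. In level one these are $kS_n$ and the Iwahori--Hecke algebra of $S_n$. By \cite{BK1}, the blocks of $H^\La_n$ are isomorphic to the non-zero cyclotomic quotients $R^\La_\al$ of $R_\al$ with $\al$ of height $n$, compatibly with the inclusions $H^\La_{n-1}\subseteq H^\La_n$.

We use the following facts from \cite{BKW,HM}. The algebra $R^\La_\al$ is graded cellular. Its cell modules are the Specht modules $S^{\bla}$ with $\cont\bla=\al$, and $\ch S^{\bla}=\chi(\bla\setminus\varnothing)$. Put $d_{\bla D}=[S^{\bla}:D]_v$ for a simple module $D$. The matrix $(d_{\bla D})$ has a unitriangular square submatrix involving all its columns, and the projective cover $P(D)$ has character $\sum_{\bla}d_{\bla D}\ch S^{\bla}$. Finally, $R^\La_\al$ is a graded symmetric algebra, $P(D)$ has socle $v^{2\df(\al)}D$, and the dual of $P(D)$ is $v^{-2\df(\al)}P(D)$.

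\subsection{Crystal operators}

Here we ignore grading shifts; see \cite{KL1,Kl,LV} for proofs. Let $\one$ be the simple $R_0$-module and $L(i)$ the simple $R_{\al_i}$-module. If $L$ is simple, then the module induced from $L\boxtimes L(i)$ has simple head $\tf_iL$. By Frobenius reciprocity,
\begin{equation}\label{frob}
\text{a simple module $L'$ is isomorphic to $\tf_iL$}\iff\text{$L\boxtimes L(i)$ embeds in the restriction of $L'$.}
\end{equation}
The operator $\tf_i$ is injective, with partial inverse $\te_i$, and every simple module is obtained from $\one$ by applying such operators. Let $\varepsilon_i(L)$ be the greatest number of letters $i$ at the end of a word occurring in $\ch L$. Then $\varepsilon_i(\tf_iL)=\varepsilon_i(L)+1$. If $D$ is a simple $R^\La_\al$-module, then $\tf_i^aD$ is a module for the cyclotomic quotient if and only if
\[
a\le\varphi_i(D):=\varepsilon_i(D)+(\La-\al,\al_i).
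\]
On the usual labels of the simple $H^\La_n$-modules, $\te_i$ and $\tf_i$ remove and add good $i$-nodes \cite{BK2,Kl}. This rule does not depend on $k$.

\subsection{Induction and restriction}

Let $E_i$ and $F_i$ be the $i$-restriction and $i$-induction functors between the categories of projective $R^\La_\al$-modules. They are part of an action of the Kac--Moody $2$-category \cite{KK,Ro}, whose two standard definitions agree by \cite{Br}. We call a composite of these functors a \emph{monomial}, and we call a natural transformation between monomials \emph{diagrammatic} if it comes from a $2$-morphism. Diagrammatic maps are closed under linear combinations and under both kinds of composition. Ignoring gradings, we need three properties.
\begin{enumerate}
\item[(U1)] $F_i$ is left adjoint to $E_i$, with diagrammatic unit and counit.
\item[(U2)] On projective $R^\La_\al$-modules, with $a=(\La-\al,\al_i)$, there are isomorphisms
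\[
E_iF_j\cong F_jE_i\ \ (j\ne i),\qquad E_iF_i\cong F_iE_i\oplus\mathrm{Id}^{\oplus a}\ \ (a\ge0),\qquad F_iE_i\cong E_iF_i\oplus\mathrm{Id}^{\oplus-a}\ \ (a\le0).
\]
These isomorphisms and their inverses are diagrammatic.
\item[(U3)] Take two monomials in the $E_i$ alone, or two in the $F_i$ alone. Every diagrammatic map between them is a linear combination of maps given by elements of the KLR algebra, composed with endomorphisms of the identity functor of the source category.
\end{enumerate}
Property (U3) is the spanning theorem of Khovanov and Lauda \cite[\S3.2]{KL3}; see \cite[\S8]{BE} for general parameters.

Define an additive map $\Phi$ from projective modules to the Fock space by $\Phi(v^cP(D))=v^c\sum_{\bla}d_{\bla D}\bla$. The next lemma is contained in \cite{BK2}. We include a proof to fix the normalisation.

\begin{lemma}\label{fock}
If $P$ is projective, then $\Phi(E_iP)=\mathsf e_i\Phi(P)$.
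\end{lemma}

\begin{proof}
The span $V$ of the image of $\Phi$ is spanned by the vectors $\Phi(R^\La_\al1_\bi)=\sum_{\bla}\dim_v(1_\bi S^{\bla})\bla$. By \eqref{defect}, such a vector is a power of $v$ times $\mathsf f_{i_n}\cdots\mathsf f_{i_1}\varnothing$. So $V$ is the submodule generated by $\varnothing$, and is stable under $\mathsf e_i$. The linear map $\bla\mapsto\ch S^{\bla}$ sends $\Phi(P)$ to $\ch P$. It is injective on $V$, because the Cartan matrix is positive definite at $v=1$. Both sides of the desired equation lie in $V$ and are sent to $\ch E_iP$.
\end{proof}

\subsection{The centraliser algebra}\label{seccent}

Suppose we are in the degenerate case, with $e=p$. If $e_B$ and $e_{B'}$ are block idempotents of $kS_m$ and $kS_l$ with non-zero product, then $e_Be_{B'}\calc_{l,m}$ is called a \emph{combinatorial block}. For partitions $\la\subseteq\mu$ of $l$ and $m$, let $S^{\mu\setminus\la}$ be a reduction modulo $p$ of the corresponding simple module of the centraliser algebra in characteristic zero.

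Every $\calc_{l,m}$-module is a module for the degenerate affine Hecke algebra of degree $m-l$. The simple modules in one combinatorial block remain simple and pairwise non-isomorphic, and the formal character of $S^{\mu\setminus\la}$ is $\chi(\mu\setminus\la)$ evaluated at $v=1$ (\cite{EM}; see \cite[\S\S2.7--2.8]{FP}). Using \cite{BK1}, we may therefore regard the composition factors of $S^{\mu\setminus\la}$ as simple KLR modules, and calculate their multiplicities from this character.

\section{Reduction to level one}

\subsection{Extremal blocks}

Say that $\ga$ is \emph{extremal} if $\La-\ga\in W\La$. In this case $\df(\ga)=0$. Since the weight multiplicities of the Fock space are $W$-invariant, there is a unique multipartition $\bka$ of content $\ga$. By cellularity $R^\La_\ga$ is a matrix algebra, and $C=S^{\bka}$ is simple, projective and self-dual.

The multipartition $\bka$ cannot have both an addable and a removable $i$-node, since moving one to the other would preserve the content. So if $(\La-\ga,\al_i)=-a\le0$, then $\bka$ has exactly $a$ removable $i$-nodes and no addable ones. Hence $F_iC=0$ and $E_i^aC\ne0$, and $\ga-a\al_i$ is again extremal.

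\begin{propn}\label{full}
Let $\ga$ be extremal and $C$ the simple $R^\La_\ga$-module. Define the projective modules
\[
X=1_{\ga-\nu,\nu}C,\qquad Y=R^\La_{\ga+\nu}1_{\ga,\nu}\otimes_{R^\La_\ga}C
\]
for $R^\La_{\ga-\nu}$ and $R^\La_{\ga+\nu}$ respectively. Then the natural maps $R_\nu\to\End(X)$ and $R_\nu\to\End(Y)^{\mathrm{op}}$ are surjective.
\end{propn}

\begin{proof}
For direct sums of monomials $U$ and $V$, write $U\preceq V$ if the identity of $U$ is a sum of composites $U\to V\to U$ of diagrammatic maps. This relation is transitive, and is preserved by composing with a monomial on either side. By (U2), a monomial containing adjacent factors $E_i$ and $F_j$, in either order, is $\preceq$ the direct sum of the monomial with these factors interchanged and (when $i=j$) the monomial with both deleted.

We claim that $U\preceq\mathrm{Id}$ for every monomial $U$ which takes $R^\La_\ga$-modules to $R^\La_\ga$-modules. We use induction on the height of $\ga$. If $\ga=0$, move all the factors $E_i$ to the right. Each resulting monomial is either empty or acts as zero, which proves the claim in this case.

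If $\ga\ne0$, choose $i$ with $(\La-\ga,\al_i)=-a<0$, and put $Z=F_i^aE_i^a$. Moving the factors $F_i$ to the right and using $F_iC=0$, we obtain $Z\preceq\mathrm{Id}$. So $\mathrm{id}_Z=\sum_tg_tf_t$ for diagrammatic maps $f_t\colon Z\to\mathrm{Id}$ and $g_t\colon\mathrm{Id}\to Z$. Now $Z\ne0$, because $\Hom(ZC,C)\cong\End(E_i^aC)\ne0$. Squaring the expression for $\mathrm{id}_Z$ shows that some $f_tg_{t'}$ is non-zero. It is a scalar, since $R^\La_\ga$ is a matrix algebra, and therefore $\mathrm{Id}\preceq Z$. The inductive hypothesis for $\ga-a\al_i$ now gives
\[
U\preceq ZUZ=F_i^a(E_i^aUF_i^a)E_i^a\preceq F_i^aE_i^a\preceq\mathrm{Id},
\]
as claimed.

Write $\mathrm{id}_U=\sum_tg_tf_t$ accordingly. Any homomorphism $\phi\colon UC\to C$ equals $\sum_t(\phi g_t)f_t$, and each $\phi g_t$ is a scalar. So $\phi$ is the value at $C$ of a diagrammatic map. The same argument applies to homomorphisms $C\to UC$. By (U1), every homomorphism between two summands $E_{i_1}\cdots E_{i_d}C$ of $X$, or between two summands $F_{i_d}\cdots F_{i_1}C$ of $Y$, is then diagrammatic. Endomorphisms of the identity functor act on $C$ by scalars, so (U3) completes the proof.
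\end{proof}

Keep $\ga$, $\bka$ and $C$ as above. For a simple $R^\La_\al$-module $D$ with $\al=\ga-\nu$, and a simple $R^\La_{\ga+\nu}$-module $D'$, define the $R_\nu$-modules
\[
N(D)=v^{-\df(\al)}\Hom_{R_\al}(D,X),\qquad M(D')=\Hom_{R_{\ga+\nu}}(Y,D').
\]
Since $R^\La_\ga$ is a matrix algebra, adjunction gives $1_{\ga,\nu}D'\cong C\boxtimes M(D')$.

\begin{propn}\label{two}
The non-zero modules $N(D)$ are simple, self-dual and pairwise non-isomorphic, and the same holds for the non-zero modules $M(D')$. If $\cont\bla=\al=\ga-\nu$ and $\cont\btau=\ga+\nu$, then
\begin{align}
\chi(\bka\setminus\bla)&=v^{-\df(\al)}\sum_Dd_{\bla D}\ch N(D),\label{down}\\
\chi(\btau\setminus\bka)&=\sum_{D'}d_{\btau D'}\ch M(D').\label{up}
\end{align}
\end{propn}

\begin{proof}
The module $X$ is projective, and hence injective. So every endomorphism of its socle extends to $X$, and $\End(X)$ maps onto $\prod_D\End_k(N(D))$. Dually, $\End(Y)^{\mathrm{op}}$ maps onto $\prod_{D'}\End_k(M(D'))$. By Proposition~\ref{full}, the non-zero modules in each family are simple and pairwise non-isomorphic, even up to shift.

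For a word $\bj=(j_1,\dots,j_d)$ of content $\nu$, write
\[
1_\bj X=E_{j_1}\cdots E_{j_d}C\cong\bigoplus_Dm_D\,P(D),\qquad m_D\in\mathbb Z_{\ge0}[v,v^{-1}].
\]
Taking socles gives $\dim_v1_\bj N(D)=v^{\df(\al)}m_D$. Since $1_\bj X$ is self-dual, $m_D(v)=v^{-2\df(\al)}m_D(v^{-1})$, and so $N(D)$ is self-dual. By Lemma~\ref{fock},
\[
\mathsf e_{j_1}\cdots\mathsf e_{j_d}\bka=\sum_{\bla}\sum_Dm_Dd_{\bla D}\,\bla.
\]
The coefficient of $\bla$ on the left is the coefficient of $\bj$ in $\chi(\bka\setminus\bla)$. This proves \eqref{down}.

The modules $C$ and $1_{\ga,\nu}D'$ are self-dual, so $M(D')$ is too. As $\bka$ is the only multipartition of content $\ga$, the module $1_{\ga,\nu}S^{\btau}$ has character $\ch C\otimes\chi(\btau\setminus\bka)$. Expanding $S^{\btau}$ into its composition factors gives \eqref{up}.
\end{proof}

\subsection{Staircases}

From now on we fix $n\ge0$ and a multiple $h$ of $e$ with $h>n$, and we put $T=(e-1)h$. For $t\ge0$, define a multipartition $\bka(t)$ by
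\[
\kappa(t)^{(j)}_r=\max\{0,\ t-s_j-(e-1)(r-1)\}.
\]

\begin{lemma}\label{stair}
The multipartition $\bka(t)$ has no removable node of residue $t$, and adding all its addable nodes of residue $t$ gives $\bka(t+1)$. Consequently each $\bka(t)$ has extremal content.
\end{lemma}

\begin{proof}
Put $x=t-s_j-(e-1)(r-1)$. If $x\ge0$, then $(r,x+1,j)$ is addable and has residue $t$. If $x>0$, the last node of that row has residue $t-1$. Any other addable node has the form $(r,1,j)$ with $-e<x<0$, and its residue is $t-x\not\equiv t$. So the weight of $\bka(t+1)$ is obtained from that of $\bka(t)$ by a simple reflection, and $\bka(0)=\varnothing$.
\end{proof}

Write $C_t=S^{\bka(t)}$ and $b_t=|\bka(t+1)|-|\bka(t)|$. Then $F_tC_{t+1}=0$ and $C_{t+1}=\tf_t^{\,b_t}C_t$. We now take $\bka=\bka(T)$, with content $\ga$ and Specht module $C=C_T$, and we use this choice to define $N(D)$. Explicitly,
\[
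\kappa^{(j)}_r=(e-1)(h+1-r)-s_j\qquad(1\le r\le h),
\]
and all later rows are empty. We have $\kappa^{(j)}_r\ge n+1-r$ for $r\le n$, so $\bka$ contains every multipartition of $n$.

Call a simple $R^\La_\al$-module \emph{admissible} if it has the form $\tf_{T-1}^{\,a_{T-1}}\cdots\tf_1^{\,a_1}\tf_0^{\,a_0}\one$ with all $a_t\ge0$. The module $C$ is admissible. So is every simple module $\tf_{i_n}\cdots\tf_{i_1}\one$ for $H^\La_n$, because we can lift $i_1,\dots,i_n$ to integers $0\le t_1\le\dots\le t_n\le(e-1)n<T$. The same holds in degrees smaller than $n$.

\begin{lemma}\label{nonzero}
If $D$ is admissible, then $N(D)\ne0$.
\end{lemma}

\begin{proof}
Ignore gradings, and let $\mathcal D_t$ be the class of direct summands of direct sums of modules $E_{i_1}\cdots E_{i_d}C_t$ with $d\ge0$. As $C_t$ is a summand of $E_t^{b_t}C_{t+1}$, we have $\mathcal D_t\subseteq\mathcal D_{t+1}$. By (U2) and the equation $F_tC_{t+1}=0$, the class $\mathcal D_{t+1}$ is stable under $F_t$. Hence $F_{T-1}^{a_{T-1}}\cdots F_0^{a_0}\one$ lies in $\mathcal D_T$. This projective module maps onto $D$, so $P(D)$ is a summand of a restriction of $C$. Since $D$ is the socle of $P(D)$, the result follows.
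\end{proof}

In level one we use the staircase
\[
\rho=\bigl((e-1)(\ell h-1),\ (e-1)(\ell h-2),\ \dots,\ e-1,\ 0\bigr).
\]
Its content $\theta$ is extremal for $\La_0$, by Lemma~\ref{stair}. From now on $M(D')$ is defined in level one, using $\rho$.

Match row $r$ of component $j$, where $1\le r\le h$, with row $x=\ell h+1-(j-1)h-r$ of $\rho$. This reverses the order of the rows. For $\bla\subseteq\bka$ define $\Psi(\bla)$ by
\begin{equation}\label{psi}
\Psi(\bla)_x=\rho_x+\kappa^{(j)}_r-\la^{(j)}_r=(e-1)hj-s_j-\la^{(j)}_r.
\end{equation}
The parts coming from component $j$ increase weakly with $r$, and lie between $(e-1)h(j-1)$ and $(e-1)hj$. So $\Psi(\bla)$ is a partition, and $\Psi(\bka)=\rho$. Finally, put $s_0=0$, and for a node $A=(r,c,j)$ let $w(A)$ be the number of $j'\in\{0,\dots,j-1\}$ with $s_{j'}\equiv\res A$. Define
\[
c(\bla)=\sum_{A\in\bka\setminus\bla}w(A).
\]

\begin{lemma}\label{turn}
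Suppose $\bla\subseteq\bka$ has content $\al=\ga-\nu$. Then $\Psi(\bla)$ has content $\beta=\theta+\nu^\circ$, and
\begin{gather}
\chi(\Psi(\bla)\setminus\rho)=v^{\df(\al)+c(\bla)}\,\chi(\bka\setminus\bla)^\circ,\label{turnchar}\\
(\La_0-\beta,\al_{-i})+(\La-\al,\al_i)\ge0\qquad\text{for all }i\in I.\label{turnwt}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{psi}, $\Psi$ is an inclusion-reversing bijection from the multipartitions between $\bla$ and $\bka$ to the partitions between $\rho$ and $\Psi(\bla)$. The node $A=(r,c,j)$ corresponds to $A'=(x,\ (e-1)hj-s_j+1-c)$, which has residue $-\res A$ because $e$ divides $h$. This gives the content of $\Psi(\bla)$, and a bijection on standard tableaux which replaces each word $\bi$ by $\bi^\circ$. It remains to compare degrees and weights.

Put $u_i(b)=\delta_{b+1,i}-\delta_{b,i}$, with subscripts read modulo $e$. Consider a partition $\pi$ with at most $g$ rows, whose first node has residue $s$. Its number of addable $i$-nodes minus its number of removable $i$-nodes is
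\begin{equation}\label{count}
\sum_{r=1}^gu_i(s+\pi_r-r)+\delta_{s-g,i}.
\end{equation}
Indeed, this formula pretends that each of the first $g$ rows has a removable node and each of the first $g+1$ rows has an addable node. When $\pi_r=\pi_{r+1}$, the two spurious nodes have the same residue and cancel. Suppose that $\pi$ has a removable $i$-node in row $r_0$. Any spurious pair involving that row has residue $i+1$. So the terms with $r<r_0$ count the $i$-nodes above row $r_0$, and the terms with $r>r_0$, together with the last term, count those below it.

We apply \eqref{count} to the components of a multipartition $\bsi\subseteq\bka$ with $g=h$, and to $\Psi(\bsi)$ with $g=\ell h$. Put $b=s_j+\sigma^{(j)}_r-r$. Then \eqref{psi} gives $\Psi(\bsi)_x-x\equiv-b-1$, and $u_{-i}(-b-1)=-u_i(b)$. Thus matched rows make opposite contributions, and only the last terms survive when we add. Taking all the rows, with $\bsi=\bla$, we find that the left side of \eqref{turnwt} is $\sum_{j=0}^\ell\delta_{s_j,i}\ge0$.

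Now let $A$ be a removable node of $\bsi$ in component $j$, so that $A'$ is a removable node of $\Psi(\bsi\setminus A)$. The rows above $A$ are matched with the rows below $A'$. The surviving last terms come from components $1,\dots,j-1$ of $\bsi$ and from the partition $\Psi(\bsi\setminus A)$. Hence
\[
d_{A'}(\Psi(\bsi\setminus A))+d^A(\bsi)=w(A).
\]
We sum this along a standard tableau of shape $\bka\setminus\bla$, using \eqref{defect} and $\df(\ga)=0$. This shows that the bijection raises the degree by $\df(\al)+c(\bla)$, which proves \eqref{turnchar}.
\end{proof}

\subsection{Decomposition numbers}

We can now prove the main result. Note that for $|\bla|=n$ the partition $\Psi(\bla)$ has size
\[
m=(e-1)h^2\tbinom{\ell+1}2-h(s_1+\dots+s_\ell)-n.
\]

\begin{thm}\label{main}
Let $R^\La_\al$ be a block of $H^\La_n$. The partitions $\Psi(\bla)$ with $\cont\bla=\al$ are distinct, and lie in a single block $R^{\La_0}_\beta$ of $H^{\La_0}_m$. There is an injection $D\mapsto D^\sharp$ from the simple $R^\La_\al$-modules to the simple $R^{\La_0}_\beta$-modules such that
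\[
[S^{\Psi(\bla)}:D^\sharp]_v=v^{c(\bla)}\,[S^{\bla}:D]_v
\]
for all $\bla$ and $D$. In particular, the ungraded decomposition matrix of $R^\La_\al$ is a submatrix of that of $R^{\La_0}_\beta$.
\end{thm}

\begin{proof}
The first statement follows from \eqref{psi} and Lemma~\ref{turn}. Take any $\bla\subseteq\bka$, of any size. Combining \eqref{down}, \eqref{up} and \eqref{turnchar}, we obtain
\begin{equation}\label{key}
\sum_{D'}d_{\Psi(\bla)D'}\ch M(D')=v^{c(\bla)}\sum_Dd_{\bla D}\ch N(D)^\circ.
\end{equation}
By Proposition~\ref{two}, the non-zero modules on each side are pairwise non-isomorphic self-dual simple modules.

Let $D$ be admissible, so that $N(D)\ne0$, and choose $\bla$ with $d_{\bla D}\ne0$. All coefficients in \eqref{down} are non-negative, so $\chi(\bka\setminus\bla)\ne0$ and $\bla\subseteq\bka$. By \eqref{key} and the linear independence of simple characters, there is a unique simple module $D^\sharp$ in level one with
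\begin{equation}\label{sharp}
M(D^\sharp)\cong N(D)^\circ.
\end{equation}
This defines an injection on the set of all admissible modules, which includes the simple $H^\La_n$-modules. Since $\bka$ contains every multipartition of $n$, comparing the coefficients of $\ch N(D)^\circ$ in \eqref{key} gives the formula.
\end{proof}

The next result identifies $D^\sharp$. It shows in particular that the label of $D^\sharp$ does not depend on $k$.

\begin{propn}\label{labels}
We have $\one^\sharp=\tf_0^{\,b_0}\tf_{-1}^{\,b_1}\cdots\tf_{-(T-1)}^{\,b_{T-1}}S^\rho$. If $D=\tf_{i_n}\cdots\tf_{i_1}\one$ is a simple $H^\La_n$-module, then
\[
D^\sharp=\te_{-i_n}\cdots\te_{-i_1}\one^\sharp.
\]
\end{propn}

\begin{proof}
We ignore shifts. Suppose first that $D$ and $\tf_iD$ are admissible. The module $\tf_iD\boxtimes N(\tf_iD)$ embeds in a restriction of $C$, and hence so does $D\boxtimes L(i)\boxtimes N(\tf_iD)$. Therefore $L(i)\boxtimes N(\tf_iD)$ embeds in a restriction of $N(D)$, and \eqref{frob} gives
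\begin{equation}\label{crysN}
N(D)^\circ\cong\tf_{-i}\bigl(N(\tf_iD)^\circ\bigr).
\end{equation}
Next suppose that $D'$ is a simple module in level one with $M(D')\ne0$ and $\varphi_j(D')>0$. Applying $\Hom(S^\rho,-)$ to the embedding of $D'\boxtimes L(j)$ in the restriction of $\tf_jD'$, we obtain in the same way
\begin{equation}\label{crysM}
M(\tf_jD')\cong\tf_jM(D').
\end{equation}

Now let $G=\tf_t^{\,a_t}\cdots\tf_0^{\,a_0}\one$ be an $R^\La_\al$-module, where $t<T$ and $a_t>0$. We claim that
\begin{equation}\label{step}
(\te_tG)^\sharp=\tf_{-t}G^\sharp.
\end{equation}
The modules $\te_tG$ and $\tf_t^aG$, for $0\le a\le\varphi_t(G)$, are all admissible. So \eqref{crysN} shows that $\varepsilon_{-t}(N(G)^\circ)\ge\varphi_t(G)$. By \eqref{sharp}, every word of $N(G)^\circ$ is a final segment of a word of $G^\sharp$, and thus $\varepsilon_{-t}(G^\sharp)\ge\varphi_t(G)$. Using \eqref{turnwt}, we get
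\[
\varphi_{-t}(G^\sharp)\ge\varphi_t(G)-(\La-\al,\al_t)=\varepsilon_t(G)>0.
\]
So \eqref{crysM} applies, and with \eqref{crysN} it gives $M(\tf_{-t}G^\sharp)\cong N(\te_tG)^\circ$. This proves \eqref{step}.

We have $C^\sharp=S^\rho$, since $N(C)$ and $M(S^\rho)$ both equal $\one$. The two formulae follow by applying \eqref{step} along the paths from $\one$ to $C$ and from $\one$ to $D$.
\end{proof}

\begin{eg}
Take $e=p=2$, $(s_1,s_2)=(0,1)$, $n=2$ and $h=4$. Then $\bka=((4,3,2,1),(3,2,1))$, $\rho=(7,6,5,4,3,2,1)$ and $m=42$. The block with $\al=\al_0+\al_1$ has two simple modules, $D_1=\tf_1\tf_0\one$ and $D_2=\tf_0\tf_1\one$. With James's labelling by $2$-regular partitions, Proposition~\ref{labels} gives $\one^\sharp=D^{(11,9,8,6,5,3,2)}$ and
\[
D_1^\sharp=D^{(10,9,7,6,5,3,2)},\qquad D_2^\sharp=D^{(11,9,7,6,4,3,2)}.
\]
So the following decomposition matrix is also a submatrix of the decomposition matrix of $S_{42}$.
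\[
\begin{array}{c|c|cc}
\bla&\Psi(\bla)&D_1&D_2\\\hline
((2),\varnothing)&(7^4,4^3,2)&1&0\\
((1^2),\varnothing)&(7^4,4^2,3^2)&1&0\\
((1),(1))&(7^3,6,4^3,3)&1&1\\
(\varnothing,(2))&(7^3,5,4^4)&0&1\\
(\varnothing,(1^2))&(7^2,6^2,4^4)&0&1
\end{array}
\]
As a check, the first non-zero entry of each row is the one predicted by James's regularisation theorem \cite{Ja}.
\end{eg}

\subsection{Morita equivalence}

The same construction compares the algebras themselves.

\begin{thm}\label{morita}
In the situation of Theorem~\ref{main}, put $\nu=\ga-\al$, $B=R^{\La_0}_\beta$ and $f=1_{\theta,\nu^\circ}$. Then $R^\La_\al$ is graded Morita equivalent to a quotient of $fBf$. In the degenerate case, $R^\La_\al$ is Morita equivalent to a quotient of a combinatorial block of the centraliser algebra $\calc_{|\rho|,m}$.
\end{thm}

\begin{proof}
By Lemma~\ref{nonzero}, $X=1_{\al,\nu}C$ is a projective generator for $R^\La_\al$. This algebra is isomorphic to its opposite. So it is graded Morita equivalent to $\End(X)$, which is $R_\nu/\Ann(X)$ by Proposition~\ref{full}.

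Let $Y=Bf\otimes_{R^{\La_0}_\theta}S^\rho$ and $Q=\End_B(Y)^{\mathrm{op}}$. By Proposition~\ref{full}, $Q$ is a quotient of $R_{\nu^\circ}$. Since $Bf$ is a direct sum of shifts of $Y$, the algebra $fBf$ is graded Morita equivalent to $Q$.

We have $N(\one)=C$, so \eqref{sharp} gives $1_{\theta,\ga^\circ}\one^\sharp\cong S^\rho\boxtimes C^\circ$. Regard $V=1_{\beta,\al^\circ}\one^\sharp$ as a $B$-module. Then
\[
\Hom_B(Y,V)\cong1_{\nu^\circ,\al^\circ}C^\circ=X^\circ
\]
as $R_{\nu^\circ}$-modules. The action on the left side factors through $Q$. Therefore $R_\nu/\Ann(X)\cong R_{\nu^\circ}/\Ann(X^\circ)$ is a quotient of $Q$, which proves the first statement.

In the degenerate case, $f$ is the product of the block idempotents of $kS_m$ and $kS_{|\rho|}$ for $\beta$ and $\theta$. The algebra $fBf$ contains the matrix algebra $R^{\La_0}_\theta$ as a unital subalgebra, and is therefore a matrix algebra over the centraliser of that subalgebra. This centraliser is $f\calc_{|\rho|,m}$.
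\end{proof}

\section{Affine Hecke algebras and centraliser algebras}\label{cons}

\subsection{Standard modules and adjustment matrices}

By \cite{BK1}, the simple KLR modules correspond to the simple modules for the affine Hecke algebra of type $A$ (or its degenerate version) whose eigenvalues are powers of $q$ (or lie in $\mathbb F_p$). A \emph{segment} is a word $(s,s+1,\dots,s+a-1)$, and is the character of a one-dimensional module. The \emph{standard module} of a list of segments is obtained by inducing the tensor product of these one-dimensional modules.

\begin{cory}\label{affine}
Let $\Delta$ be the standard module for segments with first letters $s_1,\dots,s_\ell$ and lengths $a_1,\dots,a_\ell$, and put $\bla=((a_1),\dots,(a_\ell))$ and $n=|\bla|$. Then every composition factor $L$ of $\Delta$ is an $H^\La_n$-module, and
\[
[\Delta:L]=[S^{\Psi(\bla)}:L^\sharp].
\]
Moreover, the decomposition numbers in level one determine the characters of all simple KLR modules.
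\end{cory}

\begin{proof}
At $v=1$ the characters of $\Delta$ and $S^{\bla}$ both equal the shuffle product of the segments. So these modules have the same composition factors, and Theorem~\ref{main} applies. Every simple module $L$ is a quotient of a standard module whose segments have length $1$, and is therefore an $H^\La_n$-module for some $\La$. Theorem~\ref{main} gives the decomposition matrix of $H^\La_n$, and inverting its unitriangular submatrix expresses $\ch L$ in terms of the characters of Specht modules.
\end{proof}

Now suppose $k$ has positive characteristic. Let $D_0$ be the simple module over $\mathbb C$, for the same $e$, which has the same label as $D$. The graded \emph{adjustment matrix} $(a_{DG})$ is defined by $\ch D_0=\sum_Ga_{DG}\ch G$ \cite[\S5]{BK2}.

\begin{cory}
For simple $R^\La_\al$-modules $D$ and $G$ we have $a_{DG}=a_{D^\sharp G^\sharp}$. So every graded adjustment matrix of higher level is a principal submatrix of one of level one.
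\end{cory}

\begin{proof}
We have $d_{\bla G}=\sum_Dd_{\bla D_0}a_{DG}$, and the columns of $(d_{\bla D_0})$ are linearly independent. Comparing \eqref{down} over the two fields therefore gives $\ch N(D_0)=\sum_Ga_{DG}\ch N(G)$. On the other hand, $(D_0)^\sharp=(D^\sharp)_0$ by Proposition~\ref{labels}, and restriction gives $\ch M((D_0)^\sharp)=\sum_{G'}a_{D^\sharp G'}\ch M(G')$. The result follows from \eqref{sharp} and Proposition~\ref{two}.
\end{proof}

\subsection{Decomposition numbers for centraliser algebras}

Finally we return to the centraliser algebra, so $e=p$ is the characteristic of $k$. Take a skew-partition $\mu\setminus\la$ of size $n$. Let $\ell$ be the number of rows of $\mu$, and choose $s_j\equiv\la_j-j+1$ for $1\le j\le\ell$. Let $\Omega$ be the set of permutations $\pi\in S_\ell$ for which all the integers
\[
a_j(\pi)=(\mu_{\pi(j)}-\pi(j))-(\la_j-j)
\]
are non-negative. For $\pi\in\Omega$, let $\btau_\pi$ be the multipartition $((a_1(\pi)),\dots,(a_\ell(\pi)))$ of $n$.

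\begin{cory}\label{cent}
Every composition factor $L$ of the Specht module $S^{\mu\setminus\la}$ is an $H^\La_n$-module, and for every simple $H^\La_n$-module $L$ we have
\[
[S^{\mu\setminus\la}:L]=\sum_{\pi\in\Omega}\sgn(\pi)\,[S^{\Psi(\btau_\pi)}:L^\sharp].
\]
Hence the decomposition number problem for the centraliser algebras in characteristic $p$ is equivalent to the decomposition number problem for the symmetric groups in characteristic $p$.
\end{cory}

\begin{proof}
We use the classical reflection principle. Consider paths in $\mathbb Z^\ell$ which start at $(\la_j-j)_j$ and in which each step adds $1$ to one coordinate. Label each step by the new value of that coordinate modulo $p$. The paths ending at $(\mu_{\pi(j)}-\pi(j))_j$ correspond to the standard tableaux of shape $\btau_\pi$, and their labels are the words of these tableaux.

If two coordinates of such a path ever agree, interchange those two coordinates after the first time this happens. This is an involution which preserves the labels and changes the sign of $\pi$. The remaining paths have $\pi=1$, and correspond to the standard tableaux of shape $\mu\setminus\la$. So at $v=1$ we have
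\[
\chi(\mu\setminus\la)=\sum_{\pi\in\Omega}\sgn(\pi)\ch S^{\btau_\pi}.
\]
The first two statements now follow from \S\ref{seccent} and Theorem~\ref{main}. For the converse implication in the last statement, note that $\calc_{0,m}=kS_m$.
\end{proof}

\end{document}
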